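\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newenvironment{clproof}{\par\noindent\emph{Proof.}}{\hfill$\lozenge$\medskip}
\newcommand\lrw{\operatorname{lrw}}
\newcommand\rw{\operatorname{rw}}
\newcommand\rk{\operatorname{rk}}
\newcommand\F{\mathbb{F}}
\newcommand\cP{\mathcal{P}}

\begin{document}
\title{A single-exponential bound on the linear rank-width of graphs excluding a tree as a vertex-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kant\'e and Kwon conjectured that excluding a tree as a vertex-minor bounds linear rank-width. Choi and Oum recently proved this in qualitative form. We show that every graph of linear rank-width at least $2^{ct^{30}}$ contains every $t$-vertex tree as a vertex-minor, where $c$ is an absolute constant.

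First, we prove that linear rank-width $40r^2t^2$ suffices in graphs of rank-width at most $r$. Secondly, we prove the grid theorem for vertex-minors with a single-exponential bound: every graph of rank-width at least $2^{ch^{30}}$ contains every $h$-vertex circle graph as a vertex-minor. We also show that the optimal bound for trees is at least quadratic, and that a polynomial bound would make the vertex-minor Ramsey number polynomial.
\end{abstract}

\section{Introduction}

\emph{Linear rank-width} is the path-like version of rank-width~\cite{OS}. Neither parameter increases under taking \emph{vertex-minors}~\cite{Oum}, so this relation plays for them the role that minors play for path-width and tree-width. Definitions are given in Section~\ref{sec:prelim}.

Graphs of large path-width contain any given tree as a minor~\cite{RS1}, and path-width $t-1$ is enough for a tree on $t$ vertices~\cite{BRST}. Kant\'e and Kwon~\cite{KK} conjectured the analogue for linear rank-width and vertex-minors. They proved it, with the bound $40(p+2)t$, for graphs whose prime induced subgraphs have linear rank-width at most $p$. Choi and Oum~\cite{CO} have now proved the conjecture. Their theorem is qualitative. It rests on the unavoidable induced subgraphs found by Boja\'nczyk and Ohlmann~\cite{BO} for classes of bounded rank-width, and on the grid theorem of Geelen, Kwon, McCarty, and Wollan~\cite{GKMW}, whose proof iterates Ramsey-type theorems a number of times that grows with the excluded graph.

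We give a proof that uses neither of these results and has a single-exponential bound.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that, for every tree $T$ on $t$ vertices, every graph of linear rank-width at least $2^{ct^{30}}$ contains a vertex-minor isomorphic to $T$.
\end{theorem}

Every tree is a circle graph, so Theorem~\ref{thm:main} follows from the next two theorems. In the first part of the paper, we obtain a polynomial bound in terms of the rank-width.

\begin{theorem}\label{thm:rw}
Let $r$ be a positive integer and let $T$ be a tree on $t$ vertices. Every graph of rank-width at most $r$ and linear rank-width at least $40r^2t^2$ contains a vertex-minor isomorphic to $T$.
\end{theorem}

The rank-width of a graph is attained on a prime induced subgraph. Thus Theorem~\ref{thm:rw} has a weaker hypothesis than the theorem of Kant\'e and Kwon, at the price of a quadratic bound. For minors, a result of this kind is due to Groenland, Joret, Nadara, and Walczak~\cite{GJNW}.

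In the second part, we make the grid theorem of~\cite{GKMW} single-exponential.

\begin{theorem}\label{thm:grid}
There is a constant $c$ such that, for every circle graph $H$ on $h$ vertices, every graph of rank-width at least $2^{ch^{30}}$ contains a vertex-minor isomorphic to $H$.
\end{theorem}

As in~\cite{GKMW}, we find many large stars and link them together. Two new steps save the exponentials. One is a cubic bound on the number of neighborhoods, which lets us link the stars in logarithmically many rounds, each with a polynomial loss. The other avoids making the linked stars homogeneous. We read them as a sequence of symplectic maps, and study the products of these maps.

We have not optimized the exponent $30$, and we do not obtain a polynomial bound in Theorem~\ref{thm:main}. Such a bound would make the vertex-minor Ramsey number polynomial, whereas the best upper bound known to us for that number is $2^t-1$~\cite{AFFMP}.

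The paper is organized as follows. Section~\ref{sec:prelim} collects definitions and tools. Section~\ref{sec:tree} proves Theorem~\ref{thm:rw}. In Section~\ref{sec:web}, we introduce webs and find circle graphs in them. Section~\ref{sec:find} constructs webs and proves Theorem~\ref{thm:grid}. Section~\ref{sec:lower} gives lower bounds.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and linear algebra is over the binary field $\F$. When the graph $G$ is understood, $V$ is its vertex set and $A$ is its adjacency matrix. A vertex set is \emph{connected} if it induces a connected graph. Disjoint sets are \emph{anticomplete} if no edge joins them. We write $N[X]$ for $X$ together with its neighbors. The \emph{trace} of a vertex $v$ on a set $P$ is $N(v)\cap P$. A \emph{circle graph} is the intersection graph of chords of a circle.

\subsection{Linear rank-width and rank-width}

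For $X,Y\subseteq V$, not necessarily disjoint, let $\rk(X,Y)$ be the rank of $A[X,Y]$. The \emph{cut-rank} of $X$ is $\rho(X):=\rk(X,V\setminus X)$. The \emph{linear rank-width} $\lrw(G)$ is the least $k$ such that $V$ has an ordering whose initial segments all have cut-rank at most $k$. The \emph{rank-width} $\rw(G)$ is the least $k$ such that $V$ is the set of leaves of a subcubic tree in which every edge displays a cut of rank at most $k$. Such a tree is a \emph{rank-decomposition}.

If $\emptyset=Z_0\subseteq\dots\subseteq Z_n=V$ and all $\rho(Z_i)\le r$, then concatenating orderings gives
\begin{equation}\label{eq:chain}
\lrw(G)\le 2r+\max_i\lrw(G[Z_i\setminus Z_{i-1}]).
\end{equation}

\subsection{Vertex-minors and isotropic systems}

\emph{Local complementation} at $v$ complements the subgraph induced on $N(v)$, and produces the graph $G*v$. Graphs related by such operations are \emph{locally equivalent}. A \emph{vertex-minor} of $G$ is an induced subgraph of a graph locally equivalent to $G$. We say that $G$ \emph{contains} $H$ if it has a vertex-minor isomorphic to $H$. \emph{Pivoting} an edge $uv$ produces $G*u*v*u$. It flips the adjacencies between any two of the three classes of other vertices that have the same nonempty trace on $\{u,v\}$, and exchanges $u$ and $v$.

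We use Bouchet's isotropic systems. Write $u\in(\F^2)^V$ as $(x,z)$ with $x,z\in\F^V$, and let $\langle u,u'\rangle:=x\cdot z'+z\cdot x'$. A \emph{system} on $V$ is a subspace $L$ with $L=L^\perp$. A symmetric matrix $B$ gives the system $L_B:=\{(x,Bx):x\in\F^V\}$. A \emph{local map} applies an element of $GL_2(\F)$ at each vertex. For example, changing the diagonal of $B$ changes $L_B$ by a local map. A system \emph{represents} $G$ if some local map sends it to $L_A$. Let $L(X)$ be the space of vectors of $L$ supported in $X$.

To \emph{measure} a vertex $v$ along a nonzero $p\in\F^2$ is to keep the vectors $u$ with $u_v\in\{0,p\}$ and then forget the coordinate $v$. To measure a set $X$ \emph{along a vector $u$} is to measure each $v\in X$ along $u_v$, choosing arbitrarily when $u_v=0$. The following facts are standard~\cite{B1,B2,B3}.
\begin{itemize}
\item[(S1)] The graphs represented by a system form one local equivalence class. The action of the local map at any one non-isolated vertex may be prescribed.
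\item[(S2)] We have $\rho(X)=|X|-\dim L(X)$. The restrictions to $X$ of the vectors of $L$ form the orthogonal complement of $L(X)$ in $(\F^2)^X$.
\item[(S3)] Measurements commute and produce systems. The graphs represented by these systems are exactly the vertex-minors. In $L_A$, measuring $v$ along $(0,1)$ deletes $v$.
\item[(S4)] Any vertex of a connected system can be measured so that the result is connected.
\end{itemize}
Here and below, graph terminology for a system refers to the graphs it represents. Solving the linear equations gives one more fact.
\begin{itemize}
\item[(S5)] Let $J\subseteq V$ and $R:=V\setminus J$. Let $D$ be diagonal with $M:=A[J,J]+D$ nonsingular. Measuring each $v\in J$ along $(1,D_{vv})$ turns $L_A$ into $L_B$, where $B=A[R,R]+A[R,J]M^{-1}A[J,R]$.
\end{itemize}

Part (2) of the next lemma is a variant of a result of Campbell et al.~\cite[Proposition 1.2]{CGH}.

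\begin{lemma}\label{lem:robust}
\begin{enumerate}
\item[(1)] Suppose that two systems on $V$ share a subspace of codimension at most $q$. Then their cut-rank functions differ by at most $q$, and they still share such a subspace after the same measurement is applied to both.
\item[(2)] Let $K_0,\dots,K_q$ be subspaces of $(\F^2)^V$ supported in disjoint sets $V_0,\dots,V_q$, and let $K$ be their sum. If $L\cap K$ has codimension at most $q$ in $K$, then for some $i$ we can measure $V\setminus V_i$ so that the resulting system includes $K_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion follows from (S2). Measure $v$ along $p$, regarded as a vector supported at $v$. If the common subspace contains $p$, then all of its vectors are kept, and forgetting $v$ loses one dimension. Otherwise at least a hyperplane is kept, and forgetting $v$ is injective on it. In both cases at most one dimension is lost.

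(2) If $K_0\subseteq L$, we are done. Otherwise take $u\in K_0\setminus L$ and measure $V_0$ along $u$. Let $K':=K_1+\dots+K_q$. The space $L\cap(\F u+K')$ has dimension at least $\dim K'+1-q$, and it projects injectively into the intersection of $K'$ with the new system. Apply induction on $q$.
\end{proof}

\subsection{Connectivity}

For disjoint $S,T\subseteq V$, let $\kappa(S,T):=\min\{\rho(Z):S\subseteq Z\subseteq V\setminus T\}$.

\begin{theorem}[Oum~\cite{Oum}; see \cite{GKMW}]\label{thm:oum}
For $v\notin S\cup T$, at least two of the three measurements of $v$ preserve $\kappa(S,T)$.
\end{theorem}

We use the matroid intersection theorem in the following form. For vertex sets $W,S,T$ and an integer $\ell$, either some $\ell$-set $Y\subseteq W$ has $\rk(Y,S)=\rk(Y,T)=\ell$, or $W$ has a partition $(W_1,W_2)$ with $\rk(W_1,T)+\rk(W_2,S)<\ell$.

If $\rw(G)\ge\theta\ge2$, then $G$ has a \emph{tangle} of order $\theta$~\cite{RS10,GGRW}. This is a family of \emph{small} sets, each of cut-rank less than $\theta$, with three properties: every cut of rank less than $\theta$ has a small side, no three small sets cover $V$, and no set $V\setminus\{v\}$ is small. Let $\mu(S)$ be the least cut-rank of a small set including $S$, or $\theta$ if there is none.

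A subset of a small set, or a union of two small sets, is small whenever its cut-rank is less than $\theta$. With the submodularity of $\rho$, this shows that $\mu$ is the rank function of a matroid on $V$. Every $\mu$-independent set $I$ is \emph{well-linked}, meaning that $\rho(Z)\ge\min(|I\cap Z|,|I\setminus Z|)$ for all $Z$.

\section{Containing a tree when the rank-width is bounded}\label{sec:tree}

In this section, we prove Theorem~\ref{thm:rw}. All graphs here have rank-width at most $r$, where $r\ge1$. We look for a vertex whose removal leaves many components of large linear rank-width. Then we find a tree in each component, and attach these trees to the vertex at their roots.

A set $W$ \emph{holds} a connected graph $H$ with $V(H)\subseteq W$ if we can measure $W\setminus V(H)$ so that $H$ becomes a component. This is witnessed by vectors of $L(W)$, which survive all measurements outside $W$. Hence, if disjoint sets hold some graphs, then their disjoint union is a vertex-minor. For connected $X$, the set $N[X]$ holds $G[X]$.

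The dimension count in the next proof is the cleaning lemma of Bravyi and Terhal~\cite{BT}.

\begin{lemma}\label{lem:hold}
Let $k,d\ge0$. If $\rho(W)\le2r$ and $\lrw(G[W])>k+3r+2r(3r+d)$, then $W$ has $2^d$ disjoint subsets, each holding a connected graph of linear rank-width more than $k$.
\end{lemma}
\begin{proof}
Root a rank-decomposition of $G[W]$ of width at most $r$, and call the set of leaves below a node a \emph{cluster}. Clusters have cut-rank at most $3r$ in $G$. A cluster $B$ with $\lrw(G[B])>j+2r$ includes two disjoint clusters inducing graphs of linear rank-width more than $j$. Otherwise, descending always into the child of larger linear rank-width gives a chain that contradicts~\eqref{eq:chain}. So there is a complete binary tree of nested clusters, of height $3r+d$, whose leaves $C$ satisfy $\lrw(G[C])>k+3r$. We show that each cluster at depth $d$ holds a suitable graph.

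Let $B$ be the unmeasured part of this cluster, and let $L$ be the current system. Suppose that $\rho(B)>0$ and that $B$ includes a non-leaf node of the binary tree. Partition $B$ into $B_1$ and $B_2$, each including one child of that node. By (S2), the vectors supported in $B_1$ that are restrictions to $B$ of vectors of $L$ form a space of dimension $2|B_1|-\dim L(B)+\dim L(B_2)$. Subtract $\dim L(B_1)$, and add the corresponding number for $B_2$. The total is $2\rho(B)>0$. By symmetry, we may therefore take $u\in L$ that vanishes on $B_2$ and whose restriction to $B$ is not in $L(B)$.

Measure $B_1$ along $u$. The restriction of $u$ to $V\setminus B$ is now in the system, and it was not before. So the new cut-rank of $B_2$ is less than the old cut-rank of $B$. Replace $B$ by $B_2$.

After at most $3r$ steps, $B$ has cut-rank $0$ and includes a leaf $C$. Any system obtained by measuring $V\setminus C$ shares the original space $L(C)$ with the system of $G[C]$. This space has codimension at most $3r$. By Lemma~\ref{lem:robust}(1), some component within $B$ has linear rank-width more than $k$.
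\end{proof}

\begin{lemma}\label{lem:fork}
Let $G$ be connected, let $x\in V$, and let $\lrw(G)>k+23r^2$. Then some locally equivalent graph has disjoint connected sets $Q,H_1,H_2$ such that $x\in Q$, the sets $H_1$ and $H_2$ are anticomplete, and each $H_i$ has exactly one neighbor in $Q$ and induces a graph of linear rank-width more than $k$.
\end{lemma}
\begin{proof}
Suppose not. A \emph{piece} is a connected set inducing a graph of linear rank-width more than $k$. Choose $G$ in its local equivalence class, together with a family of pairwise anticomplete pieces, so that the family is as large as possible. Let $H_1,\dots,H_s$ be its members that do not contain $x$, and let $D_i:=N[H_i]$.

Contract every $H_i$, and let $d_i$ be the distance from $x$ to $H_i$. We may assume that $d_1\le\dots\le d_s$. A shortest path gives a connected set $P_i\ni x$ of $G$, all at distance less than $d_i$, with exactly one vertex in $D_i$. If $d_i=d_j$ for some $i\ne j$, then one of $P_i$, $P_j$, and $P_i\cup P_j$ serves as $Q$ for $H_i$ and $H_j$. So the distances are distinct.

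For $i<j$, the set $P_i$ avoids $D_j$. If some path from $x$ to $H_j$ avoided $D_i$, then its part up to the first vertex in $D_j$, together with $P_i$, would serve as $Q$. So every such path meets $D_i$.

Let $C_i$ be the component of $G-D_i$ containing $x$, or $\emptyset$ if $x\in D_i$. If $j\ge i+4$, then $D_i$ and $D_j$ are disjoint and anticomplete, by their distances. The connected set $D_j$ then avoids $C_i$, and so
\[C_i\cup D_i\subseteq C_j\qquad\text{for } j\ge i+4.\]

Divide $1,\dots,s$ into consecutive blocks of $12r+12$ indices and a shorter remainder. In one block, consider the $3r+3$ sets $D_i$ with $4\mid i$, and mark a vertex in each. A rank-decomposition displays a cut $(U,V\setminus U)$ of rank at most $r$ with at least $r+1$ marked vertices on each side. At most $r$ of these $D_i$ meet both sides, since they are connected and pairwise anticomplete. After possibly exchanging the sides, there are thus $a<b$ among these indices with $D_a\subseteq U$ and $D_b\cap U=\emptyset$. Put $Z:=C_a\cup(U\cap C_b)$. Then $C_a\subseteq Z\subseteq C_b$. Every edge leaving $Z$ goes from $U$ to $V\setminus U$, so $\rho(Z)\le r$.

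The sets $Z$ of successive blocks are nested. Add $\emptyset$ and $V$ to this chain. By~\eqref{eq:chain}, some difference $W$ of consecutive members has $\lrw(G[W])>k+8r^2+13r$, and $\rho(W)\le2r$. Allowing for a piece that contains $x$, at most $2(12r+12)+7<2^{r+5}$ pieces of our family have a closed neighborhood meeting $W$. By Lemma~\ref{lem:hold} with $d=r+5$, we can replace them by $2^{r+5}$ graphs held by disjoint subsets of $W$. This contradicts the choice of the family.
\end{proof}

Suppose that systems $L_1$ and $L_2$ have exactly one common vertex $a$. Their \emph{gluing} consists of the pairs $(u_1,u_2)$, on the other vertices, such that $(u_1,p)\in L_1$ and $(u_2,p)\in L_2$ for some $p\in\F^2$. Gluing commutes with measurements at the other vertices. Let $L_1$ and $L_2$ be the systems of graphs $G_1$ and $G_2$, with the two coordinates at $a$ exchanged in $L_2$. Then the gluing is the system of the graph obtained from $G_1-a$ and $G_2-a$ by adding all edges between the two neighborhoods of $a$. By (S1), a gluing of two connected systems, each with at least two vertices, is therefore a connected system.

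\begin{lemma}\label{lem:center}
If $G$ is connected and $\lrw(G)>k+1+46r^2d$, then $G$ has a connected vertex-minor with a vertex whose deletion leaves $2^d$ components, each of linear rank-width more than $k$.
\end{lemma}
\begin{proof}
Let $L$ be a connected system with a specified vertex $x$, and let $p\in\F^2$ be nonzero. Let $n(L,p)$ be the largest $n$ with the following property. Measuring some vertices other than $x$ gives a connected system in which measuring $x$ along $p$ leaves $n$ components, each of linear rank-width more than $k$.

We claim that if $\lrw(L)>k+1+23r^2j$, then for every $p$ there is $q\ne p$ with $n(L,p)\,n(L,q)\ge2^j$. The lemma follows from the case $j=2d$ and (S1). For $j=0$, use (S1) to make $p$ the deletion direction, and keep a component of $G-x$ of largest linear rank-width.

Let $j\ge1$. Apply Lemma~\ref{lem:fork}, and delete all vertices outside $Q\cup H_1\cup H_2$. Let $y_i$ be the neighbor of $H_i$ in $Q$. Up to local maps, the system is now a gluing of $M$, $L_1$, and $L_2$. Here $L_i$ represents $G[H_i\cup\{y_i\}]$ with $y_i$ renamed $a_i$, and $M$ represents $G[Q]$ with a pendant vertex $a_i$ added at $y_i$ for $i=1,2$.

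By (S4), we may reduce $M$ to a connected system on $\{x,a_1,a_2\}$. It represents a triangle. So, for some nonzero $p_0,p_1,p_2$, it contains $(p_0,p_1,0)$ and $(p_0,0,p_2)$. For all nonzero $q\ne p_0$ and $q_1\ne p_1$, it also contains a vector $(q,q_1,q_2)$ with $q_2\notin\{0,p_2\}$.

Measuring $x$ along $p_0$ separates the two sides and measures each $a_i$ along $p_i$. Hence
\[n(L,p_0)\ge n(L_1,p_1)+n(L_2,p_2).\]
Given $(q,q_1,q_2)$ as above, we can instead reduce $L_2$ to a connected system on two vertices, and measure the second vertex so that $\{0,q_2\}$ is left at $a_2$. What remains is a copy of $L_1$ in which $q_1$ is renamed $q$. Thus $n(L,q)\ge n(L_1,q_1)$ for all $q\ne p_0$ and $q_1\ne p_1$. The same holds for $L_2$. By induction, $n(L,p_0)\,n(L,q)\ge2^{j-1}+2^{j-1}$ for both choices of $q\ne p_0$. This proves the claim.
\end{proof}

The next lemma attaches a tree at its root without any loss of height.

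\begin{lemma}\label{lem:graft}
Let $F$ be an induced complete $2b$-ary rooted tree in $G$. Suppose that the only vertices outside $F$ that may have neighbors in $F$ are a vertex $y$ and possibly a vertex $y'$, whose only neighbor in $F$ is the root. By local complementations and deletions within $F$, we can turn $F$ into a complete $b$-ary tree of the same height such that
\begin{itemize}
\item only the root has neighbors outside the tree, and it is adjacent to $y'$;
\item the root is adjacent to $y$ if and only if $y$ had a neighbor in $F$.
\end{itemize}
Outside $F$, only the adjacency of $y$ and $y'$ can change.
\end{lemma}
\begin{proof}
Let $c$ be the root. If $y$ has no neighbor in $F-c$, then deletions suffice. Otherwise apply induction to the subtree of each child, with $c$ in the role of $y'$. Now $y$ is adjacent to some child $s$ of $c$, and to nothing below the children. Delete the descendants of $s$.

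If $b$ children are not adjacent to $y$, keep their subtrees and $s$. Otherwise keep $s$ and the subtrees of $b$ further children adjacent to $y$, and pivot $cs$. This removes the edges from $y$ to those children, may flip $yy'$, and exchanges $c$ and $s$. In both cases we have a complete $b$-ary tree, and one extra vertex adjacent exactly to its root and to $y$. If the root is not adjacent to $y$, locally complement at the extra vertex. Then delete the extra vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rw}]
We show by induction on $\ell$ that, for $d\ge1$, a graph with $\lrw(G)>47r^2\ell(d+\ell)$ contains the complete $2^d$-ary tree of height $\ell$. This is clear for $\ell=0$. For $\ell\ge1$, apply Lemma~\ref{lem:center} to a suitable component, with $k=47r^2(\ell-1)(d+\ell)$. Let $y$ be the resulting vertex, and let $H$ be one of the $2^d$ components left by its deletion.

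By induction, local complementations within $H$ produce an induced complete $2^{d+1}$-ary tree $F$ of height $\ell-1$. They keep $H$ together with $y$ connected, and do not affect the other components. Keep only $F$ and a shortest path from $y$ to $F$. Apply Lemma~\ref{lem:graft} to the last vertex of this path outside $F$. Then remove the internal vertices of the path, locally complementing at each before deleting it. Doing this for every $H$ gives the required tree.

For $t\ge2$, the tree $T$ is an induced subgraph of this tree when $d=t-1$ and $\ell=\lfloor t/2\rfloor$. In that case $47\ell(d+\ell)<40t^2$.
\end{proof}

\section{Circle graphs in webs}\label{sec:web}

In this section and the next, $h\ge2$ is an integer and $m$ is the power of two with $60h\le m<120h$. All implicit constants are absolute.

A \emph{web} of \emph{order} $K$ is a family of $K$-element vertex sets $Y_i$, indexed by the nodes of a tree, such that $A[Y_i,Y_j]$ is nonsingular for every edge $ij$ of the tree. The sets $Y_i$ are its \emph{rows}, and they need not be disjoint. A vertex $v$ is \emph{constant} on the web if $A(v,\cdot)$ is constant on each row. The web has \emph{rank at least $m$} if some set $X$ of $m$ vertices, all constant on it, has $\rk(X,\bigcup_iY_i)=m$. Webs are a weak form of the constellations of~\cite{GKMW}.

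Every subset of a row extends to a \emph{subweb}: choose subsets of the other rows, moving outwards along the tree. Consequently, in a web with $s$ rows, we can make a given vertex constant by dividing the order by at most $2^s$. We can remove a given vertex from all rows by decreasing the order by at most $s$.

\begin{proposition}\label{prop:web}
There is $K=2^{O(h^{20})}$ such that every graph having a web of order $K$ and rank at least $m$, with at most $5m$ rows, contains every circle graph on $h$ vertices.
\end{proposition}

\subsection{Columns}

We first extract an induced subgraph that can be read from left to right with a small amount of memory.

\begin{lemma}\label{lem:columns}
For every $n\ge1$ there is $K=2^{O(nh^3)}$ with the following property. Suppose that $G$ has a web of order $K$ and rank at least $m$, with at most $5m$ rows. Then there are
\begin{itemize}
\item an induced subgraph with a vertex partition $(I,C_1,\dots,C_n,O)$, whose parts $C_j$ we call \emph{columns},
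\item a symplectic space $(E,\omega)$ of dimension $2w$, where $m\le w\le5m$, and
\item vectors $P_c\in E$ and scalars $N(c,c')$, for $c$ and $c'$ in a common column,
\end{itemize}
such that the following hold.
\begin{enumerate}
\item[(a)] The vectors $P_c$ of each column span a space of dimension at least $w$.
\item[(b)] We have $N(c,c')+N(c',c)=\omega(P_c,P_{c'})$. The graph $\Gamma_j$ on $C_j$, in which distinct $c,c'$ are adjacent when $N(c,c')$ or $N(c',c)$ is $1$, is connected.
\item[(c)] There are symplectic isomorphisms $\alpha:E\to(\F^2)^I$ and $\beta:E\to(\F^2)^O$ such that the system of the subgraph consists of the following vectors. Choose $e_0\in E$ and the values $x_c$ on the columns freely, and put
\begin{equation}\label{eq:step}
e_j=e_{j-1}+\sum_{c\in C_j}x_cP_c,\qquad
z_c=\omega(e_{j-1},P_c)+\sum_{c'\in C_j}N(c,c')x_{c'}\quad(c\in C_j).
\end{equation}
The vector is $(x_c,z_c)$ on the columns, $\alpha(e_0)$ on $I$, and $\beta(e_n)$ on $O$.
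\end{enumerate}
\end{lemma}
\begin{proof}
Let the web have $s$ rows, and root its tree. Let $X$ witness its rank, and remove $X$ from the rows. For a constant vertex $c$, let $\phi(c)\in\F^s$ list its values on the rows.

We describe how to extract one column. Working up from the leaves, call $y\in Y_i$ \emph{good for $i$} if, for every child $j$ of $i$, the function $A(y,\cdot)$ takes both values on the vertices good for $j$. Let $b_i$ count the other vertices of $Y_i$. The rows of $A[Y_i,Y_j]$ are independent, so at most $b_j+1$ of them are constant on the vertices good for $j$. Hence $b_i\le\sum_j(b_j+1)$, and some vertex is good for the root if the order is at least $s$.

Choose such a vertex, and proceed down the tree. After choosing $y_i$, pass to a subweb on which $y_i$ is constant. For every child $j$, choose $y_j$ good for $j$, in the row $Y_j$ from before this column was started, so that
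\begin{equation}\label{eq:twist}
A(y_i,y_j)\ne\phi(y_i)_j.
\end{equation}
The column is the set of all $y_i$. Remove it from the rows. The order has been divided by at most $2^{s^2}$ and then decreased by at most $s^2$. So we can extract $(s+1)(n+1)$ columns.

Consider the span of the vectors $\phi(c)$ over $X$ and the columns extracted so far. Its dimension lies between $m$ and $s$. Thus there are $n+1$ consecutive columns $C_1,\dots,C_{n+1}$ none of which enlarges it. Call this span $\Phi$, and let $w:=\dim\Phi$. Let $I$ consist of $w$ earlier vertices whose vectors form a basis of $\Phi$.

For $c=y_i$ in one of these columns, let $\tau(c)\in\Phi^*$ be the $i$th coordinate function. Then $A(b,c)=\tau(c)(\phi(b))$ whenever $b$ is in $I$ or in an earlier column. In particular, $\tau(c)$ is well defined even if $c$ was chosen for several indices. In each column the vectors $\tau(c)$ span $\Phi^*$. Let $O\subseteq C_{n+1}$ give a basis of $\Phi^*$.

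Put $E:=\Phi\oplus\Phi^*$, with $\omega((\xi,\eta),(\xi',\eta')):=\eta(\xi')+\eta'(\xi)$. Put
\[P_c:=(\phi(c),\tau(c)),\qquad N(c,c'):=A(c,c')+\tau(c')(\phi(c)).\]
Then (a) holds, and (b) follows from~\eqref{eq:twist}. Given a vector $x$ on the induced subgraph, let $e_j:=(\xi_j,\eta_j)$, where $\xi_j$ is the sum of $x_c\phi(c)$ over $I\cup C_1\cup\dots\cup C_j$ and $\eta_j$ is the sum of $x_c\tau(c)$ over the remaining vertices. For $c\in C_j$,
\[(Ax)_c=\tau(c)(\xi_{j-1})+\eta_j(\phi(c))+\sum_{c'\in C_j}A(c,c')x_{c'},\]
which is~\eqref{eq:step}. On $I$, the values of $x$ are the coordinates of $\xi_0$, and $(Ax)_c=\eta_0(\phi(c))+\sum_{c'\in I}A(c,c')x_{c'}$. This defines $\alpha$, which is symplectic because $A$ is symmetric. We define $\beta$ in the same way. Finally, $e_0$ and the values on the columns determine $x$ bijectively.
\end{proof}

\subsection{Gates}

For $P\in E$, the \emph{transvection} $T_P$ is the map $e\mapsto e+\omega(e,P)P$. It satisfies $T_P^2=1$, and its conjugate by a symplectic map $g$ is $T_{g(P)}$. Products of maps are read from left to right.

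Deleting the column $C_j$ imposes $e_j=e_{j-1}$. More generally, let $c_1\cdots c_k$ be an induced path in $\Gamma_j$ whose vectors are pairwise orthogonal, and let $\sigma_i:=P_{c_1}+\dots+P_{c_i}$. Delete the rest of the column. On this path, $N$ is the adjacency matrix of the path plus a diagonal matrix. So is $(UU^{\mathsf T})^{-1}$, where $U$ is the upper triangular all-ones matrix. Measuring each $c_i$ along a suitable $(1,\delta_i)$ therefore imposes $x=UU^{\mathsf T}(\omega(e_{j-1},P_{c_i}))_i$. That is,
\[e_j=e_{j-1}+\sum_i\omega(e_{j-1},\sigma_i)\sigma_i=(T_{\sigma_1}\cdots T_{\sigma_k})(e_{j-1}).\]

We use only certain paths, which we call \emph{admissible}. A column is \emph{flat} if its vectors are pairwise orthogonal, and then all induced paths are admissible. In any other column, call $c$ \emph{central} if $P_c$ is orthogonal to all vectors of the column. Divide the other vertices into \emph{classes}, the components of the non-orthogonality graph. An induced path is admissible if its first vertex is not central and all later vertices are central, except that the last may lie in a different class from the first.

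Initial segments of admissible paths are admissible. Let $\cP_j$ be the set of sums $\sigma_k$ of admissible paths. The \emph{gates} of $C_j$ are the identity and the maps $T_{\sigma_1}\cdots T_{\sigma_k}$ of admissible paths. For $\sigma\in\cP_j$, the map $T_\sigma$ is a product of two gates.

If $C_j$ is not flat, then $\cP_j$ spans all $P_c$ with $c\in C_j$. To see this, take a shortest path in $\Gamma_j$ from the non-central vertices to a central vertex $c$, and compare its last two sums. Moreover, the non-orthogonality graph of $\cP_j$ is connected. Indeed, the sum of an admissible path is non-orthogonal to some vector from the class of each non-central end. Also, however the classes are split into two groups, a shortest path between the groups is admissible.

Each column supplies only one gate, and different columns may supply different gates. The next lemma lets us use the same gates many times.

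\begin{lemma}\label{lem:mix}
Let $U_1,\dots,U_n$ be subsets of a group of order less than $2^\gamma$, each containing $1$. If $n\ge3\ell\gamma^2$, then $g_0U_j^{\,\ell}\subseteq U_1U_2\cdots U_{j-1}$ for some $j$ and some group element $g_0$.
\end{lemma}
\begin{proof}
Form $\gamma$ consecutive blocks of $3\ell\gamma$ sets. Some block multiplies the size of the product $S$ of all earlier sets by at most $2$. We have $(1+\frac1{3\ell})^{3\ell\gamma}\ge2^\gamma$. So this block contains a set $U_j$ such that the product $S'$ of the earlier sets of the block satisfies $|S'U_j|\le(1+\frac1{3\ell})|S'|$.

Since $|SS'|\le2|S|$, some $g_0$ lies in $Ss'$ for at least half of the elements $s'\in S'$. Right multiplication by an element of $U_j$ moves at most $|S'|/(3\ell)$ elements out of $S'$. Hence multiplication by $g\in U_j^{\,\ell}$ moves at most $|S'|/3$ elements out. So some $s'$ satisfies both $g_0s'^{-1}\in S$ and $s'g\in S'$, and then $g_0g\in SS'$.
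\end{proof}

We also need the following theorem, which builds on work of Seven~\cite{Seven}. In the line graph of a loopless multigraph, two edges are adjacent when they have exactly one common end.

\begin{theorem}[Cuypers~\cite{Cuypers}]\label{thm:e6}
A connected graph that is not the line graph of a loopless multigraph has an induced subgraph on six vertices with the following property. Its adjacency matrix is the Gram matrix of a basis of a nondegenerate six-dimensional space, and the transvections of this basis generate the orthogonal group $O_6^-(2)$.
\end{theorem}

This group has two orbits on nonzero vectors, consisting of the $27$ singular and the $36$ nonsingular vectors. A singular vector is non-orthogonal to $16$ vectors of each orbit. A nonsingular vector is non-orthogonal to $12$ and $20$ of them, respectively. In particular:
\begin{equation}\label{eq:orbit}
\text{for $v,v'\ne0$ and $\delta\in\F$, the orbit of $v$ contains some $v''\ne v'$ with $\omega(v'',v')=\delta$.}
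\end{equation}

\subsection{Finding the circle graph}

\begin{proof}[Proof of Proposition~\ref{prop:web}]
Apply Lemma~\ref{lem:columns}, and divide the columns into windows of $b$ consecutive columns. The number $b=O(h^9)$ is determined in Case 3 below. Apply Lemma~\ref{lem:mix} in $\mathrm{Sp}(E)$, with one set for each window, consisting of all gates of its columns. We take $\ell=2c_1h^4$ for a large constant $c_1$. Since $\gamma=O(h^2)$, it suffices to have $O(h^8)$ windows. Thus $n=O(h^{17})$ and $K=2^{O(h^{20})}$.

We obtain a window $J$ and a map $g_0$. Let $\cP:=\bigcup_{j\in J}\cP_j$. The \emph{length} of a map is the least number of transvections $T_P$, $P\in\cP$, whose product it is. For every $g$ of length at most $c_1h^4$, we can measure all columns so as to impose $e_n=g(g_0(e_0))$.

Let $R$ be an isotropic subspace with basis $u_1,u_2,\dots$, and let $S=\sum S_{ij}u_i\otimes u_j$ be a symmetric tensor. Define $T_S(e):=e+\sum S_{ij}\,\omega(e,u_j)u_i$. Then $T_ST_{S'}=T_{S+S'}$ and $T_{u\otimes u}=T_u$.

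\begin{claim}\label{cl:rich}
Suppose that $\dim R=2h+1$ and that $T_S$ has length $O(h^4)$ for every alternating $S$. Then $G$ contains every graph on $h$ vertices.
\end{claim}
\begin{clproof}
Let $L_0:=\{(\alpha(e),\beta(g_0(e))):e\in E\}$, a system on $I\cup O$. Identify $R$ with $\beta(R)$, so that $R\cap L_0=0$. Every system $T_S(L_0)$ with $S$ alternating is obtained by measurements. After a local map, we may assume that $L_0=L_B$.

For $u=(x,z)\in R$, put $y(u):=z+Bx$. The map $y$ is injective. The form $y(u)\cdot x(u')$ is symmetric, since $R$ is isotropic. It is therefore alternating on a subspace of dimension $2h$, and zero on a subspace $R'$ of dimension $h$. Let $X$ and $Y$ be the matrices with columns $x(u_i)$ and $y(u_i)$, for a basis $u_1,\dots,u_h$ of $R'$. Thus $Y^{\mathsf T}X=0$.

For an alternating $h\times h$ matrix $S$, the map $T_S$ sends $(x,Bx)$ to $(x',Bx'+YSY^{\mathsf T}x)$, where $x'=x+XSY^{\mathsf T}x$. As $Y^{\mathsf T}x'=Y^{\mathsf T}x$, we obtain $T_S(L_0)=L_{B+YSY^{\mathsf T}}$. Choose $h$ independent rows of $Y$. By varying $S$, we get every graph on the corresponding vertices.
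\end{clproof}

\begin{claim}\label{cl:star}
Let $Q_0,\dots,Q_{2h+1}$ be linearly independent and pairwise orthogonal, with every $T_{Q_i}$ of length $O(h^2)$. If some $P\in\cP$ is non-orthogonal to all of them, then $G$ contains every graph on $h$ vertices.
\end{claim}
\begin{clproof}
Let $u_i:=Q_0+Q_i$ for $i\ge1$, and let $R$ be their span. For $y\in R$, the map $T_{Q_0}T_{Q_i}$ sends $P+y$ to $P+y+u_i$. So the transvections of the pairwise orthogonal vectors $P$, $P+u_i$, $P+u_j$, and $P+u_i+u_j$ have length $O(h^2)$. Their product is $T_S$ with $S=u_i\otimes u_j+u_j\otimes u_i$. Apply Claim~\ref{cl:rich}.
\end{clproof}

\noindent\emph{\textbf{Case 1.} Some column $C_j$ of the window is flat.}

Order $C_j$ so that every initial segment is connected in $\Gamma_j$. We show by induction that, for every initial segment, the tensors $\sigma\otimes\sigma$ of the induced paths in it span all symmetric tensors on the span $\Sigma$ of its vectors.

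Add a new vertex $c$. An induced path starting at $c$ has sum $P_c+y$ with $y\in\Sigma$. Modulo $P_c\otimes P_c$ and the old tensors, it contributes $P_c\otimes y+y\otimes P_c$. These vectors $y$ span $\Sigma$: for an earlier vertex $c'$, a shortest path from $c$ to $c'$ and the same path without $c'$ give two that differ by $P_{c'}$. This proves the assertion.

The whole column spans an isotropic space of dimension $w$. So every $T_S$ on this space has length at most $w^2$, and Claim~\ref{cl:rich} applies.

\medskip
From now on, no column of the window is flat. Then every component of the non-orthogonality graph of $\cP$ includes some $\cP_j$, and spans a space of dimension at least $w$.

\medskip
\noindent\emph{\textbf{Case 2.} Some component is not the line graph of a loopless multigraph.}

Take six vectors as in Theorem~\ref{thm:e6}, spanning $E_0$. Their transvections act as $O_6^-(2)$ on $E_0$ and trivially on $E_0^\perp$. Write vectors as $v+y$ with $v\in E_0$ and $y\in E_0^\perp$. Let $Y$ be the projection to $E_0^\perp$ of the span of the component. Then $\dim Y\ge w-6$. Say that a vector has \emph{cost} at most $k$ if it is the image of a member of $\cP$ under a map of length at most $k$. Its transvection then has length at most $2k+1$.

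Consider a shortest path $P^0,P^1,\dots,P^k$ from the six vectors to another member of the component. Its Gram matrix has rank at least $k$, so $k\le2w$. The sums $P^1+\dots+P^i$ have cost at most $2w$, and they are non-orthogonal to $P^0$. Hence $Y$ has a basis of vectors $y'$ for which some $v'+y'$ with $v'\ne0$ has cost $O(h)$.

Suppose that we have reached $v+y$ with $v\ne0$. By~\eqref{eq:orbit}, a map of bounded length changes $v$ into some $v''\ne v'$ with $\omega(v''+y,v'+y')=1$. Then $T_{v'+y'}$ gives $(v''+v')+(y+y')$, and $v''+v'\ne0$. So for every $y\in Y$, some $v+y$ with $v\ne0$ has cost $O(h^2)$.

The space $Y$ has an isotropic subspace of dimension $4h+3$. For $2h+2$ of its basis vectors $y_i$, the corresponding vectors $v$ lie in one orbit, so we may make them equal. One of the six vectors is non-orthogonal to this $v$. Claim~\ref{cl:star} applies with $Q_i=v+y_i$.

\medskip
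\noindent\emph{\textbf{Case 3.} Every component is the line graph of a loopless multigraph.}

There are a set $\Omega$ and two-element \emph{labels} $\varepsilon(P)\subseteq\Omega$, covering $\Omega$, such that $\omega(P,P')=\varepsilon(P)\cdot\varepsilon(P')$ for $P,P'\in\cP$. Here labels are regarded as vectors of $\F^\Omega$. A component whose multigraph has $\nu$ vertices has a Gram matrix of rank at least $\max(2,\nu-2)\ge\nu/2$. Hence $|\Omega|\le4w$.

On the span of the pairs $(P,\varepsilon(P))$ in $E\oplus\F^\Omega$, the two bilinear forms agree. This span is preserved when we apply $T_P$ to the first coordinate and the transposition $\varepsilon(P)$ to the second. So we may transport labels along products of transvections, and they continue to determine $\omega$.

For $j\in J$, the labels of $\cP_j$ form a connected graph on a set $\Omega_j$. Fix a spanning tree. Every permutation of $\Omega_j$ is a product of at most $|\Omega_j|^2$ transpositions from this tree.

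Suppose that $|\Omega_j|\le w/2$. Then $\cP_j$ has $2h+2$ members that are independent modulo the vectors of the tree. Using transvections of the tree, we can move each of them to a vector whose label is a fixed edge of the tree. The resulting vectors are still independent, and Claim~\ref{cl:star} applies. So we may assume that $|\Omega_j|>w/2$ for all $j\in J$.

Fix a non-central vertex $c_j$ in each column of the window, and note that $P_{c_j}\in\cP_j$. Delete all columns outside the window. Divide the window into intervals of $O(h^5)$ columns. In each interval, apply Lemma~\ref{lem:mix} in the symmetric group on $\Omega$, to the permutations given by the gates, with $\ell=2|\Omega|^2$. The interval then provides a \emph{stage}, with some index $j$, that does the following. It performs a fixed permutation, then any permutation of $\Omega_j$ that we choose, and then lets us keep or delete $c_j$. The rest of $C_j$ and the later columns of the interval are deleted. By renaming the elements of $\Omega$ at each stage, we may assume that the fixed permutations are trivial.

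A fraction at least $1/(8w^2)$ of the stages have the same label $\varepsilon(P_{c_j})=\varepsilon$. By inclusion--exclusion, among any $16$ of the sets $\Omega_j$ there are two that share more than $w/30\ge2h$ elements. Consider subsequences of these stages in which consecutive sets share at least $2h$ elements. Grouping the stages by the length of a longest such subsequence ending at them gives groups of size at most $15$. So some such subsequence contains at least $1/15$ of these stages. With $O(h^4)$ stages in all, and hence $b=O(h^9)$, we obtain one of length greater than $M:=(2w+1)(3h-1)$. All other stages perform no further permutation and keep no vertex.

Place tokens $1,\dots,2h$ on the first set of the subsequence. At each stage, we can move all tokens into the intersection with the next set, with any two prescribed tokens on $\varepsilon$. Thus we may prescribe pairs $f_1,\dots,f_M$ of tokens for the kept vertices $v_1,\dots,v_M$. Let $Q_i$ be the preimage of $P_{v_i}$ under the product of all gates before $v_i$. Then $Q_i$ has label $f_i$, so $\omega(Q_i,Q_k)=f_i\cdot f_k$. Take $e_0=0$ in~\eqref{eq:step}. After a local map that removes the terms $N(v_i,v_i)$, the measured system contains the vector
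\begin{equation}\label{eq:final}
(x,z),\qquad z_i=\sum_{k<i}x_k\,f_k\cdot f_i,
\end{equation}
extended by zero on $I\cup O$, whenever $\sum_ix_iQ_i=0$. This condition has codimension at most $2w$.

Let $H$ be a circle graph on $h$ vertices, given by chords with distinct ends $1,\dots,2h$ in cyclic order. Prescribe $2w+1$ consecutive copies of the following list of $3h-1$ pairs: first the pairs $\{i,i+1\}$ with $i$ odd, then the chords, and then the pairs $\{i,i+1\}$ with $i$ even and $i<2h$.

Fix a copy and a chord $v=\{a,a'\}$ with $a<a'$. Let $x$ indicate $v$ and the pairs $\{i,i+1\}$ with $a\le i<a'$. These pairs sum to zero, so the vector $z$ of~\eqref{eq:final} vanishes outside the copy. It vanishes at the odd pairs, since these are disjoint. It also vanishes at the even pairs, because the sum over $k<i$ may be replaced by the sum over $k\ge i$. At a chord $u\ne v$, it counts the ends of $u$ between $a$ and $a'$ modulo $2$, so it equals $A_H(u,v)$.

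By Lemma~\ref{lem:robust}(2), we can measure everything outside one copy so that the system contains all $h$ of these vectors for that copy. Now measure its non-chord vertices along $(1,0)$. The result is $L_{A_H+D}$ for a diagonal matrix $D$, and this system represents $H$.
\end{proof}

\section{Webs in graphs of large rank-width}\label{sec:find}

In this section, we prove Theorem~\ref{thm:grid}. Fix a circle graph $H$ on $h$ vertices, and let $K$ be as in Proposition~\ref{prop:web}. A graph is \emph{$H$-free} if it does not contain $H$.

\subsection{The number of traces}

Let $\pi(P)$ be the number of distinct traces on $P$ of vertices outside $P$. The first lemma uses local complementations at an independent set, in the manner of Cautr\`es et al.~\cite{CCM}.

\begin{lemma}\label{lem:vc}
In an $H$-free graph, $\pi(P)\le(|P|+1)^{22h^5}$ for every $P$.
\end{lemma}
\begin{proof}
By the Sauer--Shelah lemma, it suffices to rule out a set $S$ of $22h^5$ vertices with $\pi(S)=2^{|S|}$. Given such a set, choose one outside vertex for each trace. Let $n:=3h^2$, and sample $w_0,\dots,w_n$ from these vertices uniformly and independently. Any $4^{n+1}$ vertices include a clique or an independent set of size $n+1$. By averaging, the $w_i$ are distinct and form such a set with probability at least $2^{-2(n+1)^2-1}$.

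Divide $S$ into $22h^4$ blocks of size $h$. For one block, let $u_i\in\F^h$ be the trace of $w_i$. Call the block \emph{good} if each of the two families $u_iu_i^{\mathsf T}$ and $(u_i+u_0)(u_i+u_0)^{\mathsf T}$, with $1\le i\le n$, spans all symmetric matrices modulo the diagonal ones. A nonzero polynomial $\sum_{a<b}c_{ab}x_ax_b$ vanishes at a random point with probability at most $3/4$. So a block is bad with probability at most $2\cdot2^{\binom h2}(3/4)^n\le1/2$.

The blocks are independent, and $22h^4>2(n+1)^2+1$. Hence some sample is a clique or an independent set and has a good block. If it is a clique, locally complement at $w_0$. Now $w_1,\dots,w_n$ are independent. Local complementations at a suitable subset of them produce $H$ on the good block, a contradiction.
\end{proof}

We now reduce the exponent to an absolute constant. Pairs of traces that differ in one vertex are also used by Dreier et al.~\cite{DMMPT}, who prove an almost linear bound for every monadically dependent class. We need explicit control of the coefficient.

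\begin{lemma}\label{lem:trace}
There is $C=2^{O(h^{25})}$ such that, in an $H$-free graph, $\pi(P)\le C|P|^3$ for every nonempty $P$. Consequently, for $q\ge1$, any set of more than $Cq^3$ vertices outside $P$ with distinct traces on $P$ has rank more than $q$ on $P$.
\end{lemma}
\begin{proof}
The second assertion follows from the first, because traces are determined by their restrictions to a column basis. Put $K':=2^{m(3m+1)}K$, $n_0:=(8mK')^3$, and $C:=(n_0+1)^{22h^5}$. Let $P$ be a smallest counterexample, and let $n:=|P|$. By Lemma~\ref{lem:vc}, we have $n>n_0$. Let $W$ contain one outside vertex for each trace on $P$.

For $z\in P$, let $W_z$ be the set of $v\in W$ that are not adjacent to $z$ and have a \emph{partner} in $W$ whose trace is that of $v$ with $z$ added. By minimality, $|W_z|>Cn^3-C(n-1)^3\ge Cn^2$. A column basis of $A[W_z,P]$ avoids $z$, so minimality also gives $\rk(W_z,P)\ge\delta:=\lceil n^{2/3}\rceil$. Order $P$. Let $N_z$ be a set of $\delta$ positions, each of which is the first nonzero position of some vector in the row space of $A[W_z,P]$. Then $z\notin N_z$ and $\rk(W_z,N_z)=\delta$.

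Say that $x$ \emph{reaches} $z'$ if $z'\in N_z$ for at least $2K'$ elements $z\in N_x$. For fixed $x$, there are fewer than $2K'n$ pairs $(z,z')$ with $z\in N_x$, $z'\in N_z$, and $z'$ not reached. Hence, for all but $4mK'n/\delta\le\delta/2$ elements $z\in N_x$, the vertex $x$ reaches all but at most $\delta/(2m)$ elements of $N_z$. By averaging, some $z$ has this property for a set $X$ of $m$ vertices $x$. So there is a $K'$-set $Z$ each of whose elements is reached by every $x\in X$.

Fix $x\in X$. We claim that some $K'$-set $Y'_x\subseteq W$ has rank $K'$ on both $N_x$ and $Z$. Otherwise there is a partition $(W^1,W^2)$ of $W$ with $\rk(W^1,N_x)+\rk(W^2,Z)<K'$. Let $B$ be a column basis of $A[W^1,N_x]$, and let $z\in N_x\setminus(B\cup Z)$. A vertex of $W_z$ and its partner agree on $B$ and differ at $z$, so they are not both in $W^1$. They also agree on $Z$. Thus the row space of $A[W^2,Z]$ includes that of $A[W_z,Z]$. As $|B\cup Z|<2K'$, every $z'\in Z$ lies in $N_z$ for some such $z$. So every $z'\in Z$ is the first nonzero position of a vector in the row space of $A[W^2,Z]$. This gives $\rk(W^2,Z)=K'$, a contradiction.

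Choose $Z_x\subseteq N_x$ and $Y_x\subseteq W_x$ so that $A[Y'_x,Z_x]$ and $A[Y_x,Z_x]$ are nonsingular. The paths $Z,Y'_x,Z_x,Y_x$, for $x\in X$, form a web with $3m+1$ rows. Pass to a subweb of order $K$ on which all vertices of $X$ are constant. For each $x$, add the partners of the remaining vertices of $Y_x$ as a new row next to $Z_x$. This is allowed because $x\notin Z_x$. The traces on $X$ of the row $Y_x$ and the new row differ exactly in $x$. So we have a web of rank at least $m$ with $4m+1$ rows, contrary to Proposition~\ref{prop:web}.
\end{proof}

\subsection{Stars}

The next lemma is a quantitative substitute for the theorem of Kwon and Oum~\cite{KO} on star forests. Its proof uses the path argument of Gy\'arf\'as~\cite{Gy}, with the size of a set measured by a tangle.

\begin{lemma}\label{lem:stars}
For every $k\ge1$ there is $\theta=k^22^{O(m^2)}$ with the following property. If $\rw(G)\ge\theta$, then some locally equivalent graph has an $m$-set $X$ and disjoint $k$-sets $I_1,\dots,I_m$ such that $I:=\bigcup_aI_a$ is well-linked, $A(x,\cdot)$ is constant on each $I_a$ for every $x\in X$, and $\rk(X,I)=m$.
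\end{lemma}
\begin{proof}
Put $D:=m2^{m^2}k$ and $\theta:=(D+1)(m+2\cdot4^mD+m^2(2k+2))$. Take a tangle of order $\theta$, with rank function $\mu$. A vector of $\F^V$ is \emph{light} if its support $S$ has $\mu(S)\le D$. Choose a maximal set $X$, of size at most $m$, such that no nonempty sum of rows of $A[X,V]$ is light.

Suppose that $|X|=m$. We greedily choose $2^{m^2}k$ disjoint ordered column bases of $A[X,V]$ whose union is $\mu$-independent. Given an incomplete basis, some nonempty sum of rows vanishes on it. The support of this sum has $\mu>D$, so it contains a suitable next vertex. Finally, $k$ of the bases give the same matrix. Let $I_a$ consist of their $a$th elements.

Now suppose that $|X|<m$. For each $v$, there is $\lambda_v\in\F^X$ such that the row of $v$ differs from $\lambda_v^{\mathsf T}A[X,V]$ by a light vector. Partition $V$ into at most $4^m$ classes according to $\lambda_v$ and $A[X,v]$. Let $V_0$ be the union of the classes with $\mu\le2D$, so that $\mu(V_0)\le2\cdot4^mD$.

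For $u,v\notin V_0$, put $F(v,u):=\lambda_v^{\mathsf T}A[X,u]$. This depends only on the classes, and the matrix $F$ has rank less than $m$. It is symmetric. Indeed, take $\mu$-independent sets of size $2D+1$ in two classes. At most $2D(2D+1)$ of the pairs between them violate $F(v,u)=A(v,u)$ or $F(u,v)=A(u,v)$, so some pair satisfies both. Let $G'$ be the graph on $V\setminus V_0$ given by $A+F$ off the diagonal. Every neighborhood in $G'$ has $\mu\le D$.

Let $S\supseteq V_0$ satisfy $\mu(S)<\theta-m$. Take a small set $Z\supseteq S$ with $\rho(Z)=\mu(S)$. Every union of components of $G'-Z$ has cut-rank at most $\rho(Z)+m<\theta$ in $G$. These components are not all small, since otherwise their union would be small. So $G'-S$ has a component $C(S)$ whose complement in $V$ lies in a small set. This component is unique, and it shrinks as $S$ grows.

We grow an induced path $v_1v_2\cdots$ of $G'$, starting with $v_1\in C(V_0)$. Put $S_0:=V_0$ and $S_i:=S_{i-1}\cup N_{G'}[v_i]$. We maintain that $N_{G'}[v_i]$ meets $C(S_{i-1})$. If $\mu(S_i)<\theta-m$, then $C(S_i)\subsetneq C(S_{i-1})$. Choose $v_{i+1}\in C(S_{i-1})\setminus C(S_i)$ with a neighbor in $C(S_i)$. This vertex is adjacent to $v_i$ and to no earlier vertex of the path. We therefore end with an induced path $P=v_1\cdots v_i$ such that $\mu(S_i)\ge\theta-m$.

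Let $q:=\mu(V_0\cup P)$. If $q<\theta$, take a small set $Z\supseteq V_0\cup P$ of cut-rank $q$. In $G'$, the adjacency matrix between $P$ and $V\setminus Z$ has rank at most $q+m$. So the neighbors of $P$ outside $Z$ are covered by at most $q+m$ neighborhoods. Hence $\theta-m\le q+(q+m)D$, and this also holds if $q=\theta$. It follows that $\mu(P)\ge m^2(2k+2)$.

By locally complementing and deleting along $P$, we obtain from $G'$ a path on a $\mu$-independent set of this size. A path on $2k+1$ vertices contains $K_{1,k}$: repeatedly pivot the second edge of the remaining path and delete the resulting vertex of degree two, which gives the first vertex a new leaf. So $G'$ has a vertex-minor on a $\mu$-independent set consisting of $m^2$ copies of $K_{1,k}$.

The systems of $A+F$ and of $G-V_0$ share a subspace of codimension less than $m$. Group the stars into $m$ families of $m$ stars. By both parts of Lemma~\ref{lem:robust}, one of the families is a vertex-minor of $G$ on the same vertices. Take its centers as $X$ and its sets of leaves as the $I_a$.
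\end{proof}

\subsection{Linking the stars}

The following is the Disentangling Lemma of~\cite{GKMW}. We follow its proof, and use Lemma~\ref{lem:trace} to make the bound polynomial.

\begin{lemma}\label{lem:link}
Let $S,T,P_0$ be disjoint sets in an $H$-free graph $G$, with union $P$. Let $\ell\ge1$, and suppose that $|P_0|\le\ell$ and $\kappa(S,T)\ge(30C)^4\ell^9$. Then some locally equivalent graph, inducing the same graph on $P$, has a web of order $\ell$ indexed by a path with at most four nodes. Its first row is in $S$, its last row is in $T$, and its other rows avoid $P$.
\end{lemma}
\begin{proof}
Replace $G$ by a smallest vertex-minor that has the same $G[P]$ and the same $\kappa(S,T)$, and let $W:=V\setminus P$. Suppose that distinct $v,v'\in W$ have the same trace on $P$. Measure both along $(1,0)$ if they are adjacent, and along $(1,1)$ otherwise. By (S5), this preserves $G[P]$. So does deleting $v$. Thus two of the measurements of $v$ retain $G[P]$ as a vertex-minor. By Theorem~\ref{thm:oum}, one of them preserves $\kappa(S,T)$, a contradiction. Hence the traces of the vertices of $W$ are distinct.

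We may assume that there is no suitable web with two or three rows. Then $\rk(S,T)<\ell$, and $W$ has a partition $(W_1,W_2)$ with $\rk(W_1,T)+\rk(W_2,S)<\ell$. Considering the cut $S\cup W_1$, we find
\[\rk(W_1,W_2)\ge(30C)^4\ell^9-3\ell\ge\psi(\psi(\ell)),\qquad\text{where }\psi(q):=28Cq^3.\]
For $q\ge\ell$, Lemma~\ref{lem:trace} shows that any $\psi(q)$ vertices of $W_1$ have rank more than $3q$ on $P$, and therefore at least $q$ on $S$. The same holds for $W_2$ and $T$.

So we can choose $Y_1\subseteq W_1$ of size $\psi(\ell)$ that has full rank on both $W_2$ and $S$. Choose $Y_2\subseteq W_2$ with $A[Y_1,Y_2]$ nonsingular. Some $\ell$ vertices of $Y_2$ have full rank on $T$. They extend to the required web.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Let $g:=\log_2m$. Define $K_g:=2^{3m^2}K$ and $K_j:=(30C)^4(9m^2K_{j+1})^9$ for $0\le j<g$. Then
\[\log_2K_0=9^g\cdot O(h^{25})=O(h^{29}).\]
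Suppose that $G$ is $H$-free and has enough rank-width for Lemma~\ref{lem:stars} with $k=K_0$. This requires only $\rw(G)\ge2^{O(h^{29})}$. Take $X$ and $I_1,\dots,I_m$ from that lemma.

For $j=0,\dots,g$, we construct, in a locally equivalent graph, $m/2^j$ vertex-disjoint webs of order $K_j$, each with at most $3\cdot2^j-2$ rows. Every $I_a$ will include a row of one of the webs, and every web will have such a row. The adjacency between $X$ and these rows will not change. For $j=0$, use the one-row webs $I_a$.

To pass from $j$ to $j+1$, we merge the webs in pairs. Let $S$ be the vertex set of a web not yet merged in this round, and let $T$ be the union of the other such webs. Let $P_0$ consist of the vertices outside $S\cup T$ that lie in $X$ or in a web already merged in this round. Then $|P_0|\le m+3mK_{j+1}$. Since $\bigcup_aI_a$ is well-linked, we have $\kappa(S,T)\ge K_j$.

Apply Lemma~\ref{lem:link} with $\ell=9m^2K_{j+1}$. There are at most $3m$ rows in all. So the link has a subweb of order $K_{j+1}$ whose first row lies within one row of the web on $S$, and whose last row lies within one row of another unmerged web. Restrict these two webs to subwebs through those sets. With the link, they form one web of order $K_{j+1}$ that has at most two new rows. It is disjoint from all other webs, and those are unchanged.

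After $g$ rounds there is a single web of order $K_g$ with at most $3m$ rows. Pass to a subweb of order $K$ on which all vertices of $X$ are constant. It has rank at least $m$, contrary to Proposition~\ref{prop:web}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $t\ge2$. If $G$ does not contain $T$, then $\rw(G)\le2^{O(t^{30})}$ by Theorem~\ref{thm:grid}. Theorem~\ref{thm:rw} then gives $\lrw(G)\le2^{O(t^{30})}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Let $f(t)$ be the least integer such that every graph of linear rank-width at least $f(t)$ contains every $t$-vertex tree. Following Ascoli et al.~\cite{AFFMP}, let $R_{\rm vm}(t)$ be the least $n$ such that every $n$-vertex graph contains the edgeless graph on $t$ vertices. Part (1) below adapts their counting argument. It shows that the linear bound of~\cite{KK} does not extend to all graphs.

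\begin{proposition}\label{prop:lower}
We have {\rm(1)} $f(t)\ge(\frac1{40}-o(1))t^2$ and {\rm(2)} $R_{\rm vm}(t)\le2t\,f(t+1)$.
\end{proposition}
\begin{proof}
(1) Take a uniformly random system $L$ on $n=\lfloor t^2/4\rfloor$ vertices. Each nonzero vector lies in $L$ with probability less than $2^{-n}$, and there are at most $2^{0.63n}$ vectors whose support has size at most $n/10$. So, with probability $1-o(1)$, every set of at most $n/10$ vertices has full cut-rank, and $\lrw(L)\ge\lfloor n/10\rfloor$.

By symmetry, a fixed measurement of all but $t$ vertices gives a uniformly random system. There are at least $2^{t^2/2}$ systems on $t$ vertices. Thus $L$ contains a given $t$-vertex tree with probability at most $3^nn^t6^t2^{-t^2/2}=o(1)$.

(2) Let $k:=f(t+1)$, and let $G$ have $2tk$ vertices. If $\lrw(G)\ge k$, then $G$ contains $K_{1,t}$. Otherwise, cut an optimal ordering into $t$ intervals of size $2k$. Each has cut-rank less than $2k$, so it supports a nonzero vector of the system. Measuring along this vector shows that the interval holds a one-vertex graph. In both cases $G$ contains the edgeless graph on $t$ vertices.
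\end{proof}

\section{Conclusion}

We have shown that $\Omega(t^2)\le f(t)\le2^{O(t^{30})}$, and that the bound is polynomial in $t$ and the rank-width. The main question is left open.

\begin{question}
Is $f(t)$ bounded by a polynomial in $t$?
\end{question}

By Proposition~\ref{prop:lower}, even a bound of $2^{o(t)}$ would improve the estimate $R_{\rm vm}(t)\le2^t-1$ of~\cite{AFFMP}. By Theorem~\ref{thm:rw}, it would be enough to bound the rank-width of graphs excluding a tree.

One may also ask for versions of these results for pivot-minors. Our proof uses all three measurements of a vertex, most importantly in Lemma~\ref{lem:link}, so this would need further ideas.

\end{document}
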